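\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\oK}{\overline{K}}
\newcommand{\tpi}{\widetilde{\pi}}
\DeclareMathOperator{\trdeg}{tr.deg}
\newcommand{\power}[2]{{#1 [\![ #2 ]\!]}}
\newcommand{\laurent}[2]{{#1 (\!( #2 )\!)}}

\begin{document}

\title[Goss $L$-values and partial sums]{Algebraic independence of Goss
$L$-values \\ at $s=1$ by way of partial sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11J93; Secondary 11J85, 11M38}

\begin{abstract}
We give a short, elementary proof of the theorem of Lutes and Papanikolas on
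the algebraic independence of values of Goss $L$-functions at $s=1$. It uses
neither log-algebraicity nor any theorem on Drinfeld logarithms.
\end{abstract}

\keywords{Goss $L$-functions, algebraic independence, partial zeta sums,
Moore determinants, Mahler's method}

\maketitle

\section{Introduction}

Over a base ring of class number one with a rational place at infinity, Lutes
and Papanikolas~\cite{LP} found the transcendence degree of the values at
$s=1$ of the Goss $L$-functions of a given prime modulus. We reprove their
theorem in full, starting from the defining series and quoting no result from
transcendence theory.

The setting is as follows. Let $q$ be a power of a prime $p$. Let $A$ be the
ring of functions regular away from a rational point $\infty$ on a smooth
projective irreducible curve over $\FF_q$, and assume that $A$ is a principal
ideal domain. These are the rings $A_0=\FF_q[\theta]$ and $A_1,\dots,A_4$
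of~\cite{LP}. Let $K$ be the fraction field of $A$, and choose a uniformizer
$u\in K$ at $\infty$. Write $\KK$ for the completed algebraic closure of
$\laurent{\FF_q}{u}$, with $|u|=1/q$, and $\oK$ for the algebraic closure of
$K$ in $\KK$. The degree of $x\in K^\times$ is given by $|x|=q^{\deg x}$. We
call $x$ \emph{monic} if its expansion in $u$ has leading coefficient $1$, and
$A_+$ is the set of monic elements of $A$.

Fix a prime $\wp\in A_+$ of degree $d$, and embed $\FF_\wp:=A/\wp$ in $\KK$.
Let $\Xi_\wp$ be the group of characters $\chi:\FF_\wp^\times\to
\FF_\wp^\times$, viewed as functions on $A$ that vanish on $\wp A$, and put
\[
  L(1,\chi):=\sum_{a\in A_+}\frac{\chi(a)}{a}.
\]
The term $a=1$ dominates, so $L(1,\chi)\neq 0$.

\begin{theorem}[{Lutes--Papanikolas \cite[Thm.~1.2]{LP}}]\label{T:Main}
Every $L(1,\chi)$ with $\chi\in\Xi_\wp$ is transcendental over $\oK$, and
\[
  \trdeg_{\oK}\ \oK\bigl(L(1,\chi):\chi\in\Xi_\wp\bigr)
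  =\frac{(q^d-1)(q-2)}{q-1}+1.
\]
\end{theorem}

The proof in \cite{LP} rests on three substantial results. Anderson's
log-algebraicity theorem~\cite{And96} expresses the $L$-values through
Drinfeld logarithms. Anderson~\cite{And96} and Lutes~\cite{Lutes} computed the
rank of the resulting module of special points. Papanikolas~\cite{Pap08} and
Chang and Papanikolas~\cite{CP} showed, using $t$-motives and the criterion
of~\cite{ABP}, that linearly independent logarithms are algebraically
independent. Parts of this chain now have other proofs. Angl\`es, Ngo Dac, and
Tavares Ribeiro~\cite{ANT} derived log-algebraicity from Stark units. For
$A=\FF_q[\theta]$, Mahler's method was applied to Carlitz logarithms by
Denis~\cite{Denis}, Pellarin~\cite{Pellarin}, and recently
Estienne~\cite{Estienne}, who recovers the theorem of \cite{Pap08} from an
analogue of Nishioka's theorem. These last papers are the closest to ours in
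method.

We bypass all three results by working with the sequences of partial sums of
the series. A congruence modulo large primes shows that the relations among
these sequences have many symmetries (Proposition~\ref{P:sym}). The symmetries
exclude all unexpected relations (Proposition~\ref{P:indep}). A dimension
count and Liouville's inequality then carry independence over to the limits.
Beyond the Riemann--Roch theorem and basic facts on $\FF_q$-linear polynomials,
we quote only the existence of the Drinfeld--Hayes module, and only to obtain
the relations that do hold.

Several of the techniques are borrowed. Lemma~\ref{L:Moore} is a rudimentary
form of the interpolation by tau functions that Anderson brought to the
subject~\cite{And94}. Lucas-type congruences were used to prove algebraic
independence of functions by Adamczewski, Bell, and Delaygue~\cite{ABD}. The
reduction to an additive relation in Proposition~\ref{P:indep} is a standard
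device of difference algebra (cf.~\cite{Denis,Karr}), and the appeal there to
$L(1,\chi)\ne0$ parallels the rank computation in~\cite{And96}. The final
count is a variant of Mahler's method~\cite{Mahler}, in the elementary style
of Loxton and van der Poorten~\cite{LvdP} and of Adamczewski and
Faverjon~\cite{AF}.

\section{Preliminaries on partial zeta sums}\label{S:prelims}

Put $G:=\FF_\wp^\times$ and $k:=K\FF_\wp\subseteq\KK$. We work with sequences
$x=(x(n))$ in $\KK$, identifying two sequences that agree for all large $n$.
The shift $\sigma$ is given by $(\sigma x)(n)=x(n+1)$. For $b\in\FF_\wp$ and
$\chi\in\Xi_\wp$, set
\[
  Z_b(n):=\sum_{\substack{a\in A_+,\ \deg a<n\\ a\,\equiv\, b\
  (\mathrm{mod}\ \wp)}}\frac1a,
  \qquad s_\chi:=\sum_{b\in G}\chi(b)Z_b,
\]
so that $s_\chi$ converges to $L(1,\chi)$.

By Riemann--Roch, $\wp A$ has an $\FF_q$-basis $w_1,w_2,\dots$ of monic
elements of increasing degree, and there is an integer $\kappa$ with
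$\deg w_m=m+\kappa$ for large $m$. For large $n=m+\kappa$, let $W_n$ be the
span of $w_1,\dots,w_{m-1}$. The polynomial
\[
  E_n(x):=x\prod_{0\ne w\in W_n}\Bigl(1+\frac xw\Bigr)
\]
is $\FF_q$-linear \cite[\S1.2]{Goss}. Its derivative is therefore $1$, and
$\sum_{w\in W_n}1/(x+w)=1/E_n(x)$. Lifting each $b\in\FF_\wp$ to $A$, we
define sequences
\[
  e_b(n):=E_n(b),\qquad \ell(n):=E_n(w_m),\qquad \beta_b:=e_b/\ell.
\]
They do not depend on the lifts, and $e_b$ and $\beta_b$ are $\FF_q$-linear
in $b$.

In the class $b$, the elements of degree less than $n$ form the coset $b+W_n$,
and the monic elements of degree $n$ form the coset $w_m+b+W_n$. Sorting the
former by leading coefficient, we get the familiar Carlitz-type identities
\begin{equation}\label{E:sums}
  \sum_{c\in\FF_q^\times}cZ_{cb}=\frac1{e_b}\quad(b\ne0),
  \qquad \sigma Z_b-Z_b=\frac1{\ell+e_b}.
\end{equation}
We also have the recurrences
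\begin{equation}\label{E:rec}
  \sigma e_b=e_b\bigl(1-\beta_b^{q-1}\bigr),\qquad
  \frac{\wp}{\sigma^d\ell}=\sum_{b\in\FF_\wp}\frac1{\ell+e_b}.
\end{equation}
The first holds because $E_{n+1}$ and $E_n-E_n^q/\ell(n)^{q-1}$ have the same
degree, zeros, and linear term. The second follows from \eqref{E:sums}, since
the monic elements of $\wp A$ of degree $n+d$ are the $\wp a$ with $a$ monic
of degree $n$.

Put $s_0:=1/e_1$ and $\omega:=\lim s_0$. Call $\chi$ \emph{odd} if $\chi(c)=c$
for all $c\in\FF_q^\times$. There are $(q^d-1)/(q-1)$ odd characters. We list
the others as
\[
  \chi_1,\dots,\chi_r,\qquad r=\frac{(q^d-1)(q-2)}{q-1},
\]
and write $s_i:=s_{\chi_i}$.

The odd characters are dealt with classically. The existence of the
Drinfeld--Hayes module $\rho$ (\cite[Ch.~7]{Goss}, \cite{Hayes}) gives
$\tpi\in\KK^\times$ with the following property: the function
$\exp_\rho(\tpi x):=\tpi x\prod_{0\ne a\in A}(1+x/a)$ satisfies
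$\exp_\rho(\wp x)=\rho_\wp(\exp_\rho(x))$ for a nonzero polynomial $\rho_\wp$
over $K$. Thus $\exp_\rho(\tpi b/\wp)\in\oK^\times$ for $b\in G$, and
$\lim e_b=\wp\exp_\rho(\tpi b/\wp)/\tpi$. In particular
$\omega\in\oK^\times\tpi$, and by \eqref{E:sums},
\begin{equation}\label{E:odd}
  L(1,\chi)=\frac{\tpi}{\wp}\sum_{b\in G/\FF_q^\times}
  \frac{\chi(b)}{\exp_\rho(\tpi b/\wp)}\in\oK^\times\omega
  \qquad(\chi\text{ odd}).
\end{equation}
It remains to prove that $\omega,L(1,\chi_1),\dots,L(1,\chi_r)$ are
algebraically independent.

We need to know how our sequences approach their limits. Choose $v\in\KK$ with
$v^{q-1}=-u$, and put $z_n:=v^{q^{n-\kappa}}$. Let
$\cM\subseteq\laurent{\KK}{z}$ be the field of Laurent series that converge on
some punctured disc about $0$. A nonzero element of $\cM$ has no zeros on a
small enough punctured disc, so we may identify $\Phi\in\cM$ with the sequence
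$(\Phi(z_n))$. Then $\sigma$ acts on $\cM$ by $z\mapsto z^q$.

\begin{lemma}\label{L:Moore}
Each $\beta_b$ lies in $\cM\cap z\power{\KK}{z^{q-1}}$.
\end{lemma}

\begin{proof}
Let $b\ne0$. In terms of the Moore determinant
$\Delta(f_1,\dots,f_m):=\det(f_i^{q^{j-1}})$ (see \cite[\S1.3]{Goss}), we have
\begin{equation}\label{E:ratio}
  \beta_b(n)=(-1)^{m-1}
  \frac{\Delta(b,w_1,\dots,w_{m-1})}{\Delta(w_1,\dots,w_m)},
  \qquad n=m+\kappa.
\end{equation}
To treat both determinants, let $f=(f_1,f_2,\dots)$ be any sequence in
$\laurent{\FF_q}{u}$ such that, for some fixed $\nu$ and all large $m$, $f_m$
is monic of degree $m+\nu$. For large $m$ put
\[
  \tau_m(x_1,\dots,x_m):=
  \frac{\det\bigl(x_j^{m+\nu}f_i(x_j)\bigr)_{1\le i,j\le m}}
  {\prod_{i<j}(x_i-x_j)}.
\]
The numerator is an alternating power series, so $\tau_m$ is a symmetric power
series over $\FF_q$. At $x_m=0$ the last column of the matrix becomes
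$(0,\dots,0,1)$, whence $\tau_m(x_1,\dots,x_{m-1},0)=\tau_{m-1}$. So all the
$\tau_m$ are given by a single series in the elementary symmetric functions
$\varepsilon_1,\varepsilon_2,\dots$ of the $x_j$. At $x_j=u^{q^{j-1}}$ we have
\[
  \sum_{i\ge0}\varepsilon_iY^i=\prod_{j\ge0}\frac{1+u^{q^j}Y}{1+t^{q^j}Y},
  \qquad t=u^{q^m}.
\]
When $t$ is regarded as a variable, the coefficient of $Y^i$ on the right lies
in the ideal $(u,t)^i$ of $\power{\FF_q}{u,t}$. Hence there is
$\Theta_f\in\power{\FF_q}{u,t}$, independent of $m$, with
$\tau_m(u,u^q,\dots,u^{q^{m-1}})=\Theta_f(u,u^{q^m})$.

Apply this to $f=(w_1,w_2,\dots)$ with $\nu=\kappa$, and to
$f'=(b,w_1,w_2,\dots)$ with $\nu=\kappa-1$. The Vandermonde factors cancel in
\eqref{E:ratio}, leaving
\[
  \beta_b(n)=(-1)^{m-1}u^{1+q+\dots+q^{m-1}}
  \frac{\Theta_{f'}(u,u^{q^m})}{\Theta_f(u,u^{q^m})}
  =-\frac{z_n}{v}\cdot
  \frac{\Theta_{f'}(u,-z_n^{q-1})}{\Theta_f(u,-z_n^{q-1})}.
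\]
Thus $\beta_b\in\cM\cap z\laurent{\KK}{z^{q-1}}$. Finally $\beta_b$ vanishes
at $z=0$, because $e_b$ converges and $1/\ell=\sigma Z_0-Z_0$ tends to $0$.
\end{proof}

Give the symbol $\sigma^j\beta_b$ ($j\ge0$, $b\in G$) the \emph{weight} $q^j$.
There are finitely many monomials of each weight in these symbols. By the
lemma, all $|\beta_b|$ are at most $|z|^{1/2}$ on some small disc about $0$.
On that disc,
\begin{equation}\label{E:small}
  \text{a monomial of weight $T$ has absolute value at most } |z|^{T/2}.
\end{equation}
So every \emph{$\beta$-series}, meaning a possibly infinite $\FF_\wp$-linear
combination of such monomials, converges uniformly there to an element of
$\cM$. Now \eqref{E:sums} and \eqref{E:rec} give
\begin{equation}\label{E:tails}
  s_0=\omega\prod_{j\ge0}\bigl(1-\sigma^j\beta_1^{q-1}\bigr),\qquad
  Z_b=\lim Z_b-\sum_{j\ge0}\sigma^j\biggl(\frac{s_0\beta_1}{1+\beta_b}\biggr).
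\end{equation}
Expanding, we see that \emph{each $Z_b$, and each of $s_0,\dots,s_r$, equals
its limit plus $\omega$ times a $\beta$-series}. In particular these sequences
lie in $\cM$, and we may form the subfields
\[
  F_0:=k(\sigma^j\beta_b)\ \subseteq\ F:=k(\sigma^je_b,\sigma^j\ell)\
  \subseteq\ \cF:=k(\sigma^jZ_b)
\]
of $\cM$, where $j\ge0$ and $b\in\FF_\wp$ vary. They are stable under $\sigma$
and consist of sequences with values in $k$. By \eqref{E:rec}, $F=F_0(s_0)$,
and $F$ is generated over $k$ by the finitely many elements $e_b$ and
$\ell,\sigma\ell,\dots,\sigma^{d-1}\ell$.

\section{Relations among partial sums and the proof of
Theorem~\ref{T:Main}}\label{S:proof}

The arithmetic of $A$ enters through the following symmetry.

\begin{proposition}\label{P:sym}
For $g\in G$ and $\lambda\in k^\times$ there is a $k$-automorphism
$\phi_{g,\lambda}$ of $\cF$ that sends each $\sigma^jZ_b$ to
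$\lambda\,\sigma^jZ_{gb}$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the set of $g\in G$ such that the class $g^{-1}$ contains
infinitely many monic primes. Only finitely many monic primes lie outside
these classes, and by the Chinese remainder theorem every class in $G$
contains a nonconstant monic element prime to all of them. Factoring such
elements shows that every element of $G$ is a nonempty product of elements
of~$\Gamma$.

Let $f(\sigma^jZ_b)=0$ be a polynomial relation over $k$ of degree $N$, with
leading form $f_N$. Fix $g\in\Gamma$ and $n\ge0$, and let $P$ be a monic prime
of large degree in the class $g^{-1}$. The terms of $Z_b(n+j+\deg P)$ with a
pole at $P$ are the $1/(Pa)$ with $a\in A_+$, $a\equiv gb$, and $\deg a<n+j$.
Hence
\[
  P\cdot Z_b(n+j+\deg P)\equiv Z_{gb}(n+j)\pmod P.
\]
Since $\deg P$ is large, the coefficients of $f$ and the relevant right-hand
sides are integral at $P$, and the relation holds at the index $n+\deg P$.
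Multiplying it by $P^N$ gives $f_N(Z_{gb}(n+j))\equiv0\pmod P$. An element of
$k$ with infinitely many zeros is $0$, so $f_N(\sigma^jZ_{gb})=0$.

By iteration this holds for every $g\in G$, including $g=1$. So $f-f_N$ is
again a relation, and by induction the same conclusion holds for every
homogeneous component of $f$. The ideal of relations is therefore stable under
the group of substitutions in the statement.
\end{proof}

The map $\phi_{g,\lambda}$ commutes with $\sigma$. By \eqref{E:sums} it
preserves $F$, and it acts by
\begin{equation}\label{E:action}
  e_b\mapsto e_{gb}/\lambda,\qquad \ell\mapsto\ell/\lambda,\qquad
  \beta_b\mapsto\beta_{gb},\qquad s_\chi\mapsto\lambda\chi(g)^{-1}s_\chi.
\end{equation}

\begin{proposition}\label{P:indep}
The sequences $s_0,s_1,\dots,s_r$ are algebraically independent over $F_0$.
\end{proposition}

\begin{proof}
The maps $\phi_{1,\lambda}$ fix $F_0$ pointwise and give $s_0$ infinitely many
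conjugates, so $s_0$ is transcendental over $F_0$. It remains to show that
$s=(s_1,\dots,s_r)$ satisfies no relation over $F=F_0(s_0)$. Suppose that it
does. Fix a monomial order on $F[Y]=F[Y_1,\dots,Y_r]$, and choose $f\ne0$ with
$f(s)=0$, with leading monomial as small as possible, and with leading
coefficient $1$. This $f$ is unique and nonconstant.

Extend $\sigma$ and $\phi_{g,\lambda}$ from $F$ to $F[Y]$ by
\[
  \sigma Y_i=Y_i+(\sigma s_i-s_i),\qquad
  \phi_{g,\lambda}Y_i=\lambda\chi_i(g)^{-1}Y_i,
\]
noting that $\sigma s_i-s_i\in F$ by \eqref{E:sums}. These maps take relations
to relations and preserve leading monomials. By uniqueness, $\sigma f=f$ and
$\phi_{g,\lambda}f\in k^\times f$.

For $y\in k^r$, the sequence $f(s+y)$ is then fixed by $\sigma$, so it is a
constant $\psi(y)\in k$. The polynomial $f(Y+y)-f(Y)-\psi(y)$ vanishes at $s$,
and by minimality it is zero. Thus $\psi(y)=f(y)-f(0)$, and $\psi:k^r\to k$ is
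additive. As $k$ is infinite,
\[
  f=f(0)+\sum_{i,j}c_{ij}Y_i^{p^j},\qquad c_{ij}\in k.
\]
The group $G\times k^\times$ acts on the monomials $Y_i^{p^j}$ through pairwise
distinct characters, and $f$ is an eigenvector. So exactly one $c_{ij}$ is
nonzero, and for these indices $s_i^{p^j}\in F$.

Now let $c\in\FF_q^\times$. By \eqref{E:action}, $\phi_{c,c}$ fixes $s_0$ and
multiplies every $\sigma^l\beta_b$ by $c$. By Lemma~\ref{L:Moore} and
\eqref{E:tails}, the automorphism $z\mapsto cz$ of $\cM$ does the same, so the
two agree on $F$. The first multiplies $s_i^{p^j}$ by $(c/\chi_i(c))^{p^j}$.
The second does not change its value at $z=0$, which is
$L(1,\chi_i)^{p^j}\ne0$. Hence $\chi_i(c)=c$ for all $c$, although $\chi_i$ is
not odd.
\end{proof}

Two crude estimates will let us pass to the limit. For $x\in k$ let $h(x)$ be
the degree over $\FF_\wp$ of its divisor of poles. If $x\ne0$, then
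$h(1/x)=h(x)$, which gives Liouville's inequality $|x|\ge q^{-h(x)}$. For a
fixed polynomial $f$ over $k$, counting poles gives
\begin{equation}\label{E:height}
  h\bigl(f(x_1,x_2,\dots)\bigr)\le\sum_i(\deg_{x_i}f)\,h(x_i)+O(1).
\end{equation}
Let $U_T\subseteq F_0$ be the $k$-span of the monomials of weight at most $T$,
and put $D(T):=\dim_kU_T$.

\begin{lemma}\label{L:bounds}
\textup{(a)} We have $h(s_i(n))=O(q^n)$ and $h(\beta_b(n))=O(q^n)$ for all $i$
and $b$.

\textup{(b)} We have $D(T)\le T^{O(1)}$ as $T\to\infty$.
\end{lemma}

\begin{proof}
(a) Fix a nonconstant $\theta\in A$. A prime $P$ divides $\theta^{q^i}-\theta$
whenever $\deg P$ divides $i$. Hence every $a\in A_+$ of degree less than $n$
divides $\prod_{i=1}^n(\theta^{q^i}-\theta)$, which has degree $O(q^n)$. As
$|Z_b(n)|\le1$, we get $h(Z_b(n))=O(q^n)$, and the claim follows from
\eqref{E:sums}.

(b) Let $y$ be a finite tuple generating $F$ over $k$. Write the $\beta_b$ and
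the entries of $\sigma y$ as quotients of polynomials in $y$ of degree at most
$C$, with a common denominator. By induction, $\sigma^j\beta_b$ is a quotient
of polynomials in $y$ of degree at most $C^{j+1}$, and this is $T^{O(1)}$ when
$q^j\le T$. Multiplication by the $T$-th powers of these $O(\log T)$
denominators embeds $U_T$ in the span of the monomials in $y$ of degree at
most $T^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
By \eqref{E:odd}, both assertions follow once we show that the limits
$\omega,L(1,\chi_1),\dots,L(1,\chi_r)$ of $s_0,\dots,s_r$ are algebraically
independent over $\oK$, or equivalently over $k$. Suppose that they are not.
Then the $k$-span $V_N$ of the monomials of degree at most $N$ in these $r+1$
numbers has dimension $O(N^r)$.

Let $R_N$ be the space of polynomials in $s_0,\dots,s_r$ of degree at most $N$
with coefficients in $U_N$, and put $T:=\lceil N\log^2N\rceil$. By
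Lemma~\ref{L:bounds}(b), $\gamma:=\limsup\log D(N)/\log N$ is finite. So
$D(T)\le N^{\gamma+1/4}$ for all large $N$, while $D(N)\ge N^{\gamma-1/4}$ for
infinitely many $N$. By Proposition~\ref{P:indep}, there are thus arbitrarily
large $N$ with
\begin{equation}\label{E:count}
  \dim_kR_N=\binom{N+r+1}{r+1}D(N)>D(T)\dim_kV_N.
\end{equation}

Fix such an $N$. By \eqref{E:tails}, each element of a basis of $R_N$ is a
finite sum of $\beta$-series multiplied by elements of $V_N$. Discarding the
terms of weight greater than $T$, and extending linearly, gives a $k$-linear
map from $R_N$ to the span of $V_NU_T$. By \eqref{E:small}, this map changes
the $n$-th term of each sequence by $O(|z_n|^{T/2})$. By \eqref{E:count}, its
kernel contains some $Q\ne0$. Therefore
\[
  -\log_q|Q(n)|\ge\delta\,Tq^n-O(1)\qquad(n\to\infty),
\]
where $\delta=q^{-\kappa}/(2q-2)$.

On the other hand, $Q$ is a nonzero element of $\cF\subseteq\cM$, so
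$Q(n)\in k^\times$ for large $n$. It is a polynomial of degree at most $N$ in
each $s_i$ and at most $N/q^j$ in each $\sigma^j\beta_b$, and only indices $j$
with $q^j\le N$ occur. Liouville's inequality, \eqref{E:height}, and
Lemma~\ref{L:bounds}(a) give
\[
  -\log_q|Q(n)|\le h(Q(n))\le C'(N\log N)\,q^n+O(1)\qquad(n\to\infty),
\]
with $C'$ independent of $N$. Letting $n\to\infty$, we obtain
$\delta N\log^2N\le C'N\log N$, which is false for large $N$.
\end{proof}

\section{Examples}\label{S:examples}

We close by comparing the objects above with two examples in \cite[\S4]{LP}.

\begin{example}
Take $A=\FF_q[\theta]$, $u=1/\theta$, and $\wp=\theta$. Then $w_m=\theta^m$
and $\kappa=0$, and the formulas of \S\ref{S:prelims} hold for all $n\ge1$.
For $b=1$, both determinants in \eqref{E:ratio} are of Vandermonde type and
$\Theta_f=\Theta_{f'}=1$. So
\[
  \beta_1=-z/v,\qquad \sigma\beta_1=-\beta_1^q/\theta,\qquad
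  \beta_1(n)^{q-1}=\theta^{1-q^n}.
\]
Here $F_0=K(\beta_1)$ and $D(T)=T+1$. The only odd character is
$\chi(a)=a(0)$, and $s_\chi=s_0$. Since $s_0(1)=1$, formula \eqref{E:tails}
gives
\[
  L(1,\chi)=\omega=\prod_{n\ge1}\bigl(1-\theta^{1-q^n}\bigr)^{-1}.
\]
For $q=3$ this is the value $\tpi/(\theta\sqrt{-\theta})$ found in \cite{LP}.
\end{example}

\begin{example}
Take $A=\FF_3[\theta,\eta]$ with $\eta^2=\theta^3-\theta-1$, and let
$u=\theta/\eta$ and $\wp=\theta$. The group $\Xi_\wp$ is generated by
$\chi(a)=a(0,\sqrt{-1})$, of order $8$, and $\chi^j$ is odd exactly when $j$
is. For these $j$, formula \eqref{E:odd} reads
\[
  L(1,\chi^j)=\frac{\tpi}{\theta}\sum_{b\in\{1,\,\eta,\,\eta+1,\,\eta-1\}}
  \frac{\chi(b)^j}{\exp_\rho(\tpi b/\theta)}.
\]
The proof above shows that the $L(1,\chi^j)$ with $j=1,2,4,6,8$ form a
transcendence basis of the field generated over $\oK$ by all eight values, in
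agreement with \cite{LP}.
\end{example}

\end{document}
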